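# Arity is free: optimal query bounds for tree-to-string functions and context-free test sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayer, Hamza and Kunčak learn a single-state sequential tree-to-string transducer with O(|D|) queries, where |D| is the total size of the rules of the domain, provided every state of the domain is initial. We remove this hypothesis and replace |D| by the *number* r of rules, whatever their arities. We also determine the cost of limited adaptivity: the optimal worst-case number of queries is Θ(r³) with one round, Θ(r²) with two rounds, and Θ(r) with three or more. In particular, every context-free grammar with r productions has a test set of at most 81r³ words, however long the productions are.

## 1. Introduction

### The problem

A *domain* D is a nondeterministic top-down tree automaton. It has n states, some of them initial, and r rules ρ: A → f(B₁,…,B_k). Its size |D| is the sum of k+1 over all rules. We delete useless states and rules, so n ≤ r. Let L_A be the set of derivation trees from state A, with nodes labelled by rules.

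A *printer* τ assigns words u₀,…,u_k ∈ Γ* to each rule ρ of arity k, and is evaluated by

τ(ρ(t₁,…,t_k)) = u₀ τ(t₁) u₁ ⋯ τ(t_k) u_k.

The single-state sequential transducers (1STS) of [1] are the printers whose words depend only on the symbol f. General printers also cover sequential transducers with several states and a known transition graph.

A learner knows D and must determine an unknown τ on all trees derived from initial states. A *query* is such a tree t, and its answer is τ(t). A *round* is a batch of queries chosen before any of them is answered. All learners are deterministic.

A *test set* for a language L is a subset T such that any two word morphisms that agree on T agree on L.

### Previous results

- Mayer, Hamza and Kunčak [1] learn a 1STS with at most 3|D|+n queries, chosen one at a time. They require every state to be initial, so that any subtree can be queried on its own. For arbitrary domains their bound is O(|D|³) queries, with no polynomial bound on the running time.
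- Karhumäki, Plandowski and Rytter [3] (see also [4]) proved that a context-free grammar G has a test set of size O(|G|⁶), where |G| is the total length of its productions. They also gave a cubic lower bound. Mayer and Hamza [2, 1] improved the upper bound to 2|G|³.

I know of no later improvement of these bounds. Both upper-bound constructions in [1] treat each child position of each rule separately, so they pay for the arities.

### New results

Let 𝔽 be the free group on Γ. A *group printer* is a printer whose constants may lie in 𝔽. It is evaluated by concatenation and free reduction.

**Theorem 1.** On every domain with r rules, an unknown printer can be learned

- (a) in three rounds, with at most min(193r, 3|D|) queries;
- (b) in two rounds, with at most 27r² queries;
- (c) in one round, with at most 81r³ queries.

Each learner returns a group printer equal to τ on the domain. It runs in time polynomial in |D| and the total length of the answers, with queries written as directed acyclic graphs.

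**Theorem 2.** For every m there is a domain with 3m rules, all of whose states are initial, on which learning a 1STS requires m³ queries in one round, m²/2 queries in two rounds, and m queries with any number of rounds.

The cubic lower bound is known [1, 3]. The two-round bound is new.

**Corollary 3.** A context-free grammar with r productions has a test set of at most 81r³ words. If it has n nonterminals, all useful, it has a test set of at most 81(2(r−n)+1)³ words.

Here r−n is the number of alternation bars "|" in the grammar. Thus concatenation costs nothing, even for grammars in Chomsky normal form.

For r rules of arity r, these results reduce the query bound from O(r²) to O(r), and the test-set bound from O(r⁶) to O(r³). For bounded arities, Theorem 1(a) reduces the bound for arbitrary domains from cubic to linear and uses only three rounds.

**The form of the output.** In the setting of [1], one obtains an actual 1STS without further queries by running the algorithm of [1] with our group printer as its oracle. On arbitrary domains, a polynomial-time learner cannot always return a 1STS unless P = NP. Indeed, consistency of a finite sample with a 1STS is NP-complete [1], and one can take the sample trees as the domain.

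**Method and credit.** The main new ingredient is Theorem 7. It says that a concatenation of arbitrarily many binary choices is determined by 95 of its values, once two integers are known for each choice. The rest of the proof arranges that the learner knows these integers in time.

We use the classical notion of delay between two outputs. The classification of subsets of 𝔽 as singletons, periodic sets and all others also appears in Löbel, Luttenberger and Seidl [5]. The dynamic program in Lemma 8 adapts the one in [1].

We use these standard facts.

- A word of length at least p+q with periods p and q has period gcd(p,q) [6].
- Conjugate cyclically reduced words in 𝔽 are rotations of each other. The centralizer of a nontrivial element of 𝔽 is infinite cyclic [7]. Hence commutation is transitive on nontrivial elements, and two noncommuting elements have trivial common centralizer.

## 2. A product is determined by 95 values

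Let x(0) and x(1) be distinct words with ℓ = |x(1)|−|x(0)| ≥ 0. The pair is an *insertion* if x(0) = ce and x(1) = cye for some words c, y, e. In that case let R be the length of the primitive root of y, so that 0 < R ≤ ℓ. Otherwise put R = 0. The *type* of the pair is (ℓ,R).

Two words are *incomparable* if neither is a prefix of the other. If R = 0, then x(0) and x(1) are incomparable.

**The type depends only on the conjugacy class of x(1)x(0)⁻¹.** For an insertion, this element is conjugate to y, which determines y up to rotation. Otherwise, delete the longest common prefix of the pair and then the longest common suffix. Two nonempty words v and w remain, with different first letters and different last letters. So the element is conjugate to the cyclically reduced word vw⁻¹, which has letters of both signs. In both cases ℓ is the exponent sum.

A *product* is a map

F(q) = u₀ x₁(q₁) u₁ ⋯ x_k(q_k) u_k,  q ∈ {0,1}^k,

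where each x_j is such a pair. Absorbing the constants u_j into the pairs does not change the types.

Fix a sequence of types. A set T ⊆ {0,1}^k is *determining* if any two products with these types that agree on T are equal. For a set I of positions, a determining set for I means one for the corresponding subsequence of types.

Let e_j be the j-th unit vector. In 𝔽 we have

F(q) = (F(e₁)F(0)⁻¹)^{q₁} ⋯ (F(e_k)F(0)⁻¹)^{q_k} F(0).  (1)

To see this, apply the factors from right to left: each one switches a single coordinate. Thus {0,e₁,…,e_k} is determining.

Equation (1) also gives a **union rule**. Partition the positions, take a determining set for each part, and extend its vectors by zeros. These vectors, together with 0, form a determining set.

### Delays

Let F and F′ have the same types, with constants absorbed. Cut both after position i, writing F = P_iS_i and F′ = P′_iS′_i. The *delay* is

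d_i(q) = P_i(q)⁻¹P′_i(q).

It satisfies d₀ = 1 and d_i(q) = x_i(q_i)⁻¹ d_{i−1}(q) x′_i(q_i).

The number s_i = |P′_i(q)|−|P_i(q)| does not depend on q. If F(q) = F′(q) and s_i ≥ 0, then

d_i(q) is the prefix of S_i(q) of length s_i.  (2)

Exchanging F and F′ inverts the delay. So, when proving that a given delay is constant, we may assume s_i ≥ 0.

### Equal root lengths

Let Per be the set of vectors q such that q_j depends only on j modulo 3. It has at most eight elements, contains 0, and is closed under complementation.

**Lemma 4.** If all positions have the same value of R, then Per is determining.

*Proof.* Let F and F′ agree on Per. It suffices to show that every d_i is constant on Per. Then d_{i−1}x′_i(h) = x_i(h)d_i for h = 0,1, and d₀ = d_k = 1, so F = F′ by telescoping.

Suppose that 1 ≤ i < k, that d_{i−1} is constant, and that s_i ≥ 0. Then d_i(q) depends only on h = q_i. Call it w_h. By (2), w_h is a prefix of S_i(q) for every q ∈ Per with q_i = h. The words w₀ and w₁ have the same length, so it suffices to show that they are prefixes of a common word.

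If R = 0, vary q_{i+1}. Since x_{i+1}(0) and x_{i+1}(1) are incomparable, each w_h is a prefix of x_{i+1}(0).

If R > 0, write

S_i(q) = v_i y_{i+1}^{q_{i+1}} v_{i+1} ⋯ y_k^{q_k} v_k,

where each y_j is a power of a word of length R. We claim that w_h is a prefix of the infinite word W = v_i y_{i+1}^ω.

Suppose not, and let λ be the first position where w_h and W differ. Take q_j = h for j ≡ i (mod 3), and q_j = 1 otherwise. The word S_i(q) starts with v_i y_{i+1}, so position λ lies in a later factor.

Obtain q′ from q by setting the residue class of i+1 to zero, with one exception. If the factor containing λ is some y_j with j ≡ i+1, then j ≥ i+4, and we set the class of i+2 to zero instead.

In either case q′_i = h, the factor containing λ survives, and at least one earlier y-factor disappears. The letter at λ therefore moves to position λ−Δ, still beyond v_i, where Δ is a positive multiple of R. Both S_i(q) and S_i(q′) start with w_h, so

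w_h[λ] = w_h[λ−Δ] = W[λ−Δ] = W[λ].

The second equality uses the minimality of λ, and the third uses periodicity. This contradicts the choice of λ. ∎

### Unequal root lengths

For the next two lemmas, assume that all R_j are positive. A *change* in an interval I is an index j with j, j+1 ∈ I and R_j ≠ R_{j+1}. A change is

- a *right fork* of I if Σ_{i∈I, i>j+1} ℓ_i ≥ R_j+R_{j+1};
- a *left fork* of I if Σ_{i∈I, i<j} ℓ_i ≥ R_j+R_{j+1}.

A fork of I is also a fork of every larger interval.

**Lemma 5.** Suppose I has a right fork. There are vectors σ₀, σ₁, σ₂ ∈ {0,1}^I such that, for every product F with the types of I, the word F(σ₀) is incomparable with F(σ₁) or with F(σ₂).

*Proof.* Let j be the fork. Let σ₀ have ones exactly after position j+1, and put σ₁ = σ₀+e_j and σ₂ = σ₀+e_{j+1}. The three values have the form

cuv,  c y_j uv,  cu y_{j+1} v,

with |v| ≥ R_j+R_{j+1}.

Suppose the first is a prefix of the other two. Then uv is a prefix of y_j^ω, and v is a prefix of y_{j+1}^ω. So v has periods R_j and R_{j+1}, and hence their gcd is a period. But v contains a rotation of each of the two primitive roots. Both root lengths therefore equal the gcd, a contradiction. ∎

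**Lemma 6 (gluing).** Split the positions into consecutive blocks, each with a determining set of size at most m. Suppose that every block except the first has a right fork, or that every block except the last has a left fork. Then there is a determining set of size at most 2m+5.

*Proof.* Reversing words preserves types, so it suffices to treat right forks.

For each block, list m+3 vectors, indexed from 0. The first three are those of Lemma 5 (arbitrary for the first block). The others enumerate the block's determining set, with repetitions if necessary.

Let T consist of the vectors in which all odd blocks use one index a, all even blocks use one index a′, and a = 0 or a′ = 0. Then |T| ≤ 2m+5.

Let F and F′ agree on T. Write F_b and F′_b for their factors belonging to block b. We show by induction that the delay at each block boundary is constant on T. This is clear at the two ends.

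Suppose the delay before block b is constant, and b is not the last block. The delay after block b then depends only on the index used in block b. We may assume that it is a word of length s ≥ 0.

Consider the three vectors in which block b uses index 0 and block b+1 uses index 0, 1 or 2. They have the same delay after block b. By (2) and Lemma 5, we get s ≤ |F_{b+1}(σ₀)|.

Now let block b use any index a and block b+1 use index 0. By (2), the delay is the prefix of F_{b+1}(σ₀) of length s. It is thus independent of a, which completes the induction.

Let d and d̃ be the constant delays before and after block b. Then

d F′_b(σ) = F_b(σ) d̃

holds on a determining set for that block. Each of d and d̃ is a word or the inverse of a word. Moving inverses to the other side turns this into an equality of two products with the same types. It therefore holds for all σ. Telescoping gives F = F′. ∎

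**Theorem 7.** Every sequence of k types has a determining set of size at most min(k+1, 95), computable in polynomial time. The set contains 0, and each coordinate equals 1 in some member.

*Proof.* The bound k+1 follows from (1). For the bound 95, first suppose that all R_j are positive.

*Step 1: an interval with no fork needs at most 16 vectors, including 0.* Suppose it has changes j and i with i ≥ j+2. If R_j+R_{j+1} ≤ R_i+R_{i+1}, then j is a right fork, because R_i+R_{i+1} ≤ ℓ_i+ℓ_{i+1}. Otherwise i is a left fork, symmetrically.

So there are at most two changes, and they are adjacent. The interval therefore splits into at most two parts of constant R and at most one further position. Lemma 4 and the union rule give 1+7+7+1 = 16 vectors.

*Step 2: an interval with no right fork needs at most 39 vectors.* Repeatedly cut off the shortest prefix that has a left fork. Any remainder is the last block. Each block without its last position has no fork of either kind, so each block needs at most 17 vectors. Lemma 6 gives 2·17+5 = 39.

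*Step 3: any interval needs at most 87 vectors.* Repeatedly cut off the shortest suffix that has a right fork. Any remainder is the first block. Each block without its first position has no right fork. By the union rule, each block needs at most 39+2 = 41 vectors. Lemma 6 gives 2·41+5 = 87.

In general, apply Step 3 to the subsequence with R > 0 and Lemma 4 to the subsequence with R = 0. The union rule gives at most 87+8 = 95 vectors, including 0. The remaining assertions are clear from the construction. ∎

**Lemma 8.** Given the types and the values of F on the set T of Lemma 4 or Theorem 7, one can compute a product equal to F in polynomial time.

*Proof.* We seek cuts 0 = c₀ ≤ c₁ ≤ ⋯ ≤ c_k = |F(0)|. In F(q), place cut j at c_j + Σ_{i≤j} q_iℓ_i.

Call (c_{j−1},c_j) *admissible* if the factor between these two cuts depends only on q_j as q ranges over T, and the resulting pair has the j-th prescribed type. This can be checked in polynomial time.

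A sequence of admissible pairs is a path in a layered graph with at most (k+1)(|F(0)|+1) vertices. The true product supplies such a path. Any such path gives a product with the prescribed types that agrees with F on T, and hence everywhere. ∎

## 3. Interpolation in the free group

For a nonempty set X ⊆ 𝔽, let H(X) be the subgroup generated by all xy⁻¹ with x, y ∈ X.

A *j-edge* in X₁×⋯×X_k is a pair of points (z,z′) that agree outside coordinate j. Its *direction* is z_j(z′_j)⁻¹. A set of j-edges is *sufficient* if

- it has a nontrivial direction whenever H(X_j) ≠ 1, and
- it has two noncommuting directions whenever H(X_j) is nonabelian.

An element that commutes with all directions of a sufficient set centralizes H(X_j).

**Lemma 9.** Let f(x) = g₀x₁g₁⋯x_kg_k and f′(x) = g′₀x₁g′₁⋯x_kg′_k, with constants in 𝔽. Suppose they agree at one point of X₁×⋯×X_k and, for each j, at the ends of a sufficient set of j-edges. Then they agree on X₁×⋯×X_k.

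Given these points and the values of f at them, such an f′ can be computed in time polynomial in the size of these data and the lengths of the g_i.

*Proof.* Put p_j(x) = g₀x₁⋯x_{j−1}g_{j−1}, define p′_j likewise, and let D_j = p_j⁻¹p′_j. The function D₁ is constant.

Suppose D_j is constant. A given j-edge (z,z′) with direction δ satisfies

p_j(z) δ p_j(z)⁻¹ = f(z)f(z′)⁻¹ = p′_j(z) δ p′_j(z)⁻¹.  (3)

So D_j commutes with each such δ, and therefore centralizes H(X_j). This means that x⁻¹D_jx is the same for all x ∈ X_j. Hence

D_{j+1} = g_j⁻¹ x_j⁻¹ D_j x_j g′_j  (4)

is constant. Finally, D_{k+1} = f⁻¹f′ is constant and equals 1 at one point.

For the algorithm, choose g′₀, g′₁, … in turn. The constant g′_{j−1} must satisfy the second equality of (3) for the given j-edges. By the induction just made, some choice gives D_j = 1, so a solution exists.

Let M be a polynomial bound on the lengths of the g_i and, at the given points, of all coordinates, all p_j and f. There are three cases.

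- If all directions are trivial, make p′_j = 1 at one given point.
- If the directions commute and one is nontrivial, it suffices to solve that one conjugacy equation. Cyclic reduction gives a solution p′_j(z) of length O(M).
- If two directions do not commute, the unique solution has D_j = 1. The solutions of the first equation are pw^i, where p is one solution of length O(M) and w generates the centralizer of its direction. The required exponent has |i| = O(M) and is found by trial.

In each case |D_j| = O(M), so (4) bounds each chosen constant by O(M). Finally, choose g′_k so that f′ = f at one given point. ∎

## 4. What the learner must find

For each state A, fix a *base tree* b_A ∈ L_A. For a rule ρ with child states B₁,…,B_k, its *base instance* is ρ[b] = ρ(b_{B₁},…,b_{B_k}). We choose base trees by increasing height, so that every b_A is a base instance.

A *context* is a derivation tree with one hole. State B *reaches* C if some context has root state B and hole state C. In that case fix such a context K_{B,C} along a shortest path, with base trees off the path. Thus K_{C,C} is empty. Likewise fix a context K_A from an initial state to A, empty if A is initial.

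The *value* of t ∈ L_A is

O(t) = τ(K_A[t]) = α_A τ(t) β_A,

where α_A and β_A are fixed unknown words. To *ask* t means to query K_A[t]. Put H_A = H(O(L_A)).

Substituting τ(t_j) = α_{B_j}⁻¹ O(t_j) β_{B_j}⁻¹ shows that each rule ρ has constants g_i ∈ 𝔽 with

O(ρ(t₁,…,t_k)) = g₀ O(t₁) g₁ ⋯ O(t_k) g_k =: f_ρ(O(t₁),…,O(t_k)).  (5)

Each g_i is at most three times as long as the longest value of a base instance.

Two trees with root ρ that agree outside the j-th subtree give a j-edge for f_ρ. We say the edge is *known* if the learner knows the values of both trees and of all their immediate subtrees.

**Lemma 10.** Suppose the learner knows the values of all base instances and, for every rule and position, a sufficient set of edges. Then it can compute, in polynomial time, a group printer equal to τ on the domain.

*Proof.* Apply Lemma 9 to each f_ρ with X_j = O(L_{B_j}). By induction on trees, the resulting group printer computes O. At initial states, O = τ. ∎

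### Probes and cubes

A *probe* at B is a pair (s,t) of trees in L_B. Its *direction* is O(s)O(t)⁻¹. Since a context only adds a fixed prefix and suffix to the output, we have:

**(C)** Placing probes in a context conjugates their directions by an element that depends only on the context.

A *cube* for a rule ρ is obtained by offering the two trees of a probe at some child positions, and fixing one tree at each other position. Its *vertices* are the resulting trees.

In any context, the outputs on a cube form a product, after treating trivial probes as constants and putting the shorter word of each pair first. The conjugacy class of a direction tells us whether the probe is trivial, which word is shorter, and the type. Section 2 therefore gives two recovery procedures, valid in any context.

**(P1)** If the conjugacy classes of the directions are known, the learner can choose at most 95 vertices and recover the whole cube from their outputs. By (1), it can instead use any one vertex and its at most k neighbours.

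**(P2)** If all directions are conjugate to one element δ, the whole cube can be recovered from δ and the outputs at its at most eight *periodic vertices*. These are given by Per, numbering the variable positions consecutively. Since Per is closed under complementation, *these vertices can be chosen without knowing δ*.

### Classifying the states

Call a state *active* if two of its base instances have different values.

Call a set V of trees *adequate* if it contains

- all base instances, and
- for each rule and position j with H_{B_j} ≠ 1, both ends of a j-edge of nontrivial direction, together with their immediate subtrees.

Call a state C *visible* in V if H(O(V∩L_C)) is nonabelian.

**Lemma 11.**

- (a) H_B ≠ 1 if and only if B reaches an active state.
- (b) If V is adequate, then H_B is nonabelian if and only if B reaches a state visible in V.

*Proof.* Both "if" directions follow from (C).

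Suppose B reaches no active state. Induction on trees using (5) gives O(t) = O(b_C) for every t ∈ L_C and every C reachable from B. This proves (a).

Suppose B reaches no visible state. For each C reachable from B, the group H(O(V∩L_C)) is abelian. Let Z_C be trivial if this group is trivial, and let Z_C be its centralizer otherwise. Then Z_C is cyclic, and the coset Y_C = Z_C O(b_C) contains O(V∩L_C).

We claim that for each rule ρ of such a state C,

f_ρ(Y_{B₁}×⋯×Y_{B_k}) ⊆ Y_C.

Whenever Z_{B_j} ≠ 1, adequacy supplies a j-edge of nontrivial direction in this product. That edge is sufficient, because H(Y_{B_j}) is cyclic. Its ends have distinct images in Y_C. The base point also maps into Y_C.

If Z_C = 1, no such edge can exist. The product then consists of the base point alone, and the claim holds.

Otherwise let w generate Z_C, and put w̃ = O(b_C)⁻¹ w O(b_C). Then

y ∈ Y_C if and only if w y w̃⁻¹ = y.

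Lemma 9, applied to f_ρ and w f_ρ w̃⁻¹, proves the claim.

By induction on trees, O(L_B) ⊆ Y_B. So H_B is abelian. ∎

## 5. Three rounds: proof of Theorem 1(a)

**Round 1.** Ask all base instances. By Lemma 11(a), the learner now knows which H_B are nontrivial.

For each such B we define a *first probe* (s_B,b_B), whose direction δ_B is nontrivial and known up to conjugacy. We use induction on the distance from B to an active state.

- If B is active, let s_B be a base instance with O(s_B) ≠ O(b_B).
- Otherwise, choose a rule ρ of B with a child B′ closer to an active state. Obtain s_B from ρ[b] by replacing that child with s_{B′}. Since O(ρ[b]) = O(b_B), property (C) shows that δ_B is conjugate to δ_{B′}.

**Round 2.** For each rule, form the cube with first probes wherever they exist and base trees elsewhere. Recover it by (P1). Its base instance is already known, so this costs at most min(k,95) queries.

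Let V consist of the base instances and their neighbours in these cubes. It contains every s_B, so it is adequate, and all its values are known. By Lemma 11(b), the learner now knows which H_B are nonabelian.

For each such B we define a *second probe*, whose direction is known up to conjugacy and does not commute with δ_B. We use induction on the distance to a visible state.

- If B is visible, some probe (t,b_B) with t ∈ V∩L_B has a direction that does not commute with δ_B. Otherwise H(O(V∩L_B)) would lie in the cyclic centralizer of δ_B. Choose such a probe.
- If B is not visible, choose a rule ρ of B with a child B′ closer to a visible state. Let E be ρ[b] with a hole at that child, and place the second probe of B′ in E.

In the second case, (C) shows that the new direction does not commute with the direction of (E[s_{B′}],E[b_{B′}]). The latter direction is nontrivial and commutes with δ_B, since both lie in the abelian group H(O(V∩L_B)). By transitivity of commutation, the new direction does not commute with δ_B.

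**Round 3.** Ask both trees of each second probe at a nonvisible state. Charge these two queries to the rule used to define the probe. Each rule is charged at most once, and only if it has positive arity.

In the same round, use (P1) to recover, for each rule of positive arity, the cube with second probes wherever they exist and base trees elsewhere.

The cubes of rounds 2 and 3 provide a sufficient set of known edges at every position. Lemma 10 completes the learning.

A rule of arity 0 costs one query. A rule of arity k ≥ 1 costs at most

1 + min(k,95) + 2 + min(k+1,95) ≤ min(193, 3(k+1)).

Summing over the rules gives the query bound. All the trees have directed acyclic graph representations of polynomial size, and the time bound follows from Theorem 7 and Lemmas 8 and 10. ∎

## 6. Two rounds and one round

For t ∈ L_C and a rule ρ, define a cube ρ⟨t⟩ as follows. At each position j such that B_j reaches C, offer K_{B_j,C}[b_C] as choice 0 and K_{B_j,C}[t] as choice 1. Put base trees at the other positions. By (C), all directions in this cube are conjugate to the direction of (t,b_C). So (P2) applies.

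Let N(t) consist of

- the trees K_{B,C}[t], for all B that reach C, and
- the periodic vertices of ρ⟨t⟩, for all rules ρ.

Then t ∈ N(t) and |N(t)| ≤ n+8r ≤ 9r.

Let U₁ be the set of base instances, and let U_{i+1} be the union of N(t) over t ∈ U_i. These sets depend only on D, and

U₁ ⊆ U₂ ⊆ U₃,  |U₂| ≤ 9r²,  |U₃| ≤ 81r³.

By the *data of t* we mean the values of all K_{B,C}[t] and of the unit vertices e_j of all cubes ρ⟨t⟩. We need three observations.

1. By (P2), the values on N(t) ∪ U₁ yield the data of t.
2. The data of t and of b_C, together with the values on U₁, give a known j-edge at every position whose state B_j reaches C. Its direction is that of (K_{B_j,C}[t], K_{B_j,C}[b_C]).
3. The data of t are the values O(E[t]), where E ranges over a list of contexts that depends only on C.

### Proof of Theorem 1(b)

In round 1, ask U₂. This yields the data of every t ∈ U₁.

Let V consist of U₁ and the trees whose values make up these data. By Lemma 11(a) and observation 2, V is adequate. For each visible state C, choose t, t′ ∈ V∩L_C such that (t,b_C) and (t′,b_C) have noncommuting directions.

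In round 2, ask N(t) and N(t′) for all these choices, and recover their data.

Every position with H_{B_j} ≠ 1 has a known edge of nontrivial direction from round 1. If H_{B_j} is nonabelian, then B_j reaches a visible state by Lemma 11(b). By (C) and observation 2, round 2 then supplies two known edges with noncommuting directions. So Lemma 10 applies.

The number of queries is at most 9r² + 2n·9r ≤ 27r². ∎

### Proof of Theorem 1(c)

Ask U₃. This yields the data of every tree in U₂. To simulate the two-round learner, it remains to obtain the data of each chosen tree t ∈ V∖U₂.

Such a t is a vertex of a cube ρ⟨t₀⟩ with t₀ ∈ U₁. The periodic vertices v of this cube belong to U₂ and have the same root state as t. For each context E in observation 3, we therefore know O(E[v]) at all these vertices. Applying (P2) in the context E recovers O(E[t]).

As in part (b), only polynomially many cubes are recovered, each in polynomial time. ∎

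### Proof of Corollary 3

Treat each production A → w₀B₁w₁⋯B_kw_k as a rule of arity k. A morphism h defines a printer with constants h(w₀),…,h(w_k). This printer maps a derivation tree to the image under h of its yield.

Take the yields of the queries in Theorem 1(c). Two morphisms that agree on these words give the learner the same answers, so they agree on the whole language. This proves the first bound.

For the second bound, count productions with multiplicity. Suppose a nonterminal other than the start symbol has only one production. Since the nonterminal is useful, it does not occur on the right side of that production. Substitute the production everywhere and delete the nonterminal. This preserves both the language and r−n.

When no such nonterminal remains, the numbers r′ of productions and n′ of nonterminals satisfy r′ ≥ 2n′−1. Hence r′ ≤ 2(r′−n′)+1 = 2(r−n)+1. Apply the first bound to the new grammar. ∎

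## 7. Lower bounds: proof of Theorem 2

We use the domain from the lower bound in [1]. Its trees are h_z, g_y(h_z) and f_x(g_y(h_z)), for 1 ≤ x,y,z ≤ m. It has 3m rules and three states, all initial.

Define the following 1STSs over Γ = {0,1}, where w denotes the output of the child.

- τ₀ prints every h as the empty word, every g as w0, and every f as 01w.
- τ_z is τ₀, except that h_z prints 01.
- τ_{y,z} is τ_z, except that g_y prints 0w.
- τ_{x,y,z} is τ_{y,z}, except that f_x prints w10.

The transducers τ_z and τ₀ differ exactly on trees containing h_z. The transducers τ_{y,z} and τ_z differ exactly on trees containing g_y(h_z).

Under τ_{y,z}, the tree g_y(h_z) prints 001, and every other tree with a g at its root prints 0 or 010. The equation 01w = w10 holds for w = 0 and w = 010, and fails for w = 001. Hence τ_{x,y,z} and τ_{y,z} differ on the single tree f_x(g_y(h_z)).

**One round.** Each of these m³ trees must be queried, since it alone distinguishes two of the transducers.

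**Two rounds.** Suppose the first round has fewer than m²/2 queries. Then some h_z occurs in fewer than m/2 of them. So there is a set Y of more than m/2 indices y such that g_y(h_z) occurs in no first-round query.

For y ∈ Y and any x, both τ_{y,z} and τ_{x,y,z} give the same first-round answers as τ_z. The second batch is therefore the same for all of them. It must contain f_x(g_y(h_z)) for every x and every y ∈ Y, which is more than m²/2 queries.

**Any number of rounds.** On target τ₀, the learner must exclude each τ_z. Each tree contains only one symbol h_z, so this takes at least m queries. ∎
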